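# A short proof of global well-posedness for the higher order Schrödinger equation in $H^s(\mathbb R)$, $s\ge 1/4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvajal used the $I$-method to prove that the higher order nonlinear Schrödinger equation is globally well-posed in $H^s(\mathbb R)$ for $s>1/4$, under a relation among its coefficients. We give a short proof from two classical linear estimates. One integration by parts in time shows that the lifespan is at least a constant times $\|\varphi\|_{H^s}^{-6}$. Scaling then replaces the $H^s$ norm by the conserved $L^2$ norm. The proof includes the endpoint $s=1/4$, and a few more lines remove the relation among the coefficients.

## 1. Introduction

Consider the initial value problem

$$
u_t+ia\,u_{xx}+b\,u_{xxx}+ic\,|u|^2u+d\,|u|^2u_x+e\,u^2\bar u_x=0,\qquad u(x,0)=\varphi(x),
\tag{1}
$$

where $x,t\in\mathbb R$, the coefficients are real, and $b\neq0$.

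### Known results

Laurey [14] proved local well-posedness in $H^s$ for $s>3/4$. For $e\ne0$ she found a conserved energy and deduced global well-posedness for $s\ge1$. Staffilani [16] lowered the local threshold to $s\ge1/4$. Carvajal then proved the following.

**Theorem A** (Carvajal [2]). *If $be\ne0$ and $c=(d-e)a/(3b)$, then (1) is globally well-posed in $H^s(\mathbb R)$ for every $s>1/4$.*

His proof uses the $I$-method with a correction term, due to Colliander, Keel, Staffilani, Takaoka and Tao [4, 5]. Corcho and Panthee [6] later followed the same scheme for a coupled modified KdV system. I know of no other proof of Theorem A. See [1] for a recent account of the literature on (1).

More is known in integrable cases. For the real modified KdV equation, the Miura transform gives global well-posedness for $s>1/4$ [5] and for $s=1/4$ [7, 13]. For $e=0$ and $c=ad/(3b)$, the Lax pair gives low regularity conservation laws [12] and global well-posedness for $s>-1/2$ [8]. These methods do not apply to general $d$ and $e$.

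### What is new

**Theorem 1.** *Let $a,b,c,d,e\in\mathbb R$ with $b\ne0$, and let $s\ge1/4$. For every $\varphi\in H^s(\mathbb R)$, problem (1) has a unique solution in the class*

$$
u\in C(\mathbb R;H^s),\qquad (\partial_t+ia\partial_x^2+b\partial_x^3)u\in L^1_{\rm loc}(\mathbb R;H^s).
$$

*Its $L^2$ norm is conserved. For every $T>0$, the map $\varphi\mapsto u$ is locally Lipschitz from $H^s$ to $C([-T,T];H^s)$.*

This contains Theorem A, adds the endpoint, and removes the conditions on $c$ and $e$. The main contribution, however, is the simpler proof.

The proof in [2] uses the $H^1$ energy, the operator $I$, a local theory for $Iu$ in Bourgain spaces, a multiplier bound proved by cases, a refined bilinear estimate, and a six-linear estimate proved by Littlewood–Paley decomposition. None of these is needed here. Apart from textbook analysis, we quote only the two linear estimates (4) below. The local theory is proved along the way.

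The argument is a count. Data of size $\rho$ in $H^s$ give a local solution for a time of order $\rho^{-4}$. During that time $\|u\|_{H^s}^2$ changes by $O(\rho^4)$. We can therefore take about $\rho^{-2}$ steps and reach a time of order $\rho^{-6}$. The exponent $6$ is exactly the one for which scaling turns this into a bound that depends only on the $L^2$ norm.

The individual tools are standard. Combining the two estimates (4) to solve the modified KdV equation locally is due to Kenig, Ponce and Vega [11]. Moving derivatives to the largest frequency by positivity is familiar from Bourgain-space arguments; see [17]. Division by the resonance function is the normal form idea of Shatah [15]. It underlies the corrected energies of [2, 4, 5] and the corrected Sobolev norms of [3]. Ifrim and Tataru [9] study long lifespans obtained by combining normal forms with dispersive estimates, for Schrödinger dispersion.

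Sections 2–4 prove Theorem 1 when $c=(d-e)a/(3b)$, and hence prove Theorem A. Section 5 treats general $c$.

## 2. Setting

As in [2], put $k=a/(3b)$ and substitute

$$
u(x,t)=\exp(-ikx+2ibk^3t)\,v(x-3bk^2t,\;bt).
$$

This acts on the data as an isomorphism of $H^s$. Renaming $v$ as $u$, equation (1) becomes

$$
Lu+F(u)=0,\qquad L=\partial_t+\partial_x^3,\qquad F(u)=\alpha|u|^2u_x+\beta u^2\bar u_x+i\gamma|u|^2u,
\tag{2}
$$

where $\alpha=d/b$, $\beta=e/b$ and $\gamma=(c-k(d-e))/b$. The relation in Theorem A says that $\gamma=0$. **We assume $\gamma=0$ until Section 5.** If $u$ solves (2), so does $\bar u(-x,-t)$, so it suffices to consider $t\ge0$.

Fix $s\ge1/4$. All constants depend only on $s,\alpha,\beta$. In particular, **they do not depend on $T$**. We use the unitary Fourier transform and write $\langle\xi\rangle=(1+\xi^2)^{1/2}$, $D=-i\partial_x$ and $U(t)=\exp(-t\partial_x^3)$.

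Let $Y_T$ be the Banach space of all $u\in C([0,T];H^s)$ with $Lu\in L^1([0,T];H^s)$, with norm

$$
\|u\|_{Y_T}=\|u(0)\|_{H^s}+\|Lu\|_{L^1_TH^s}.
$$

This corresponds to the class in Theorem 1. The norm is invariant under complex conjugation. Duhamel's formula writes each $u\in Y_T$ as a superposition of free waves multiplied by time cutoffs:

$$
u(t)=U(t)u(0)+\int_0^T\mathbf 1_{\tau<t}\,U(t)\big[U(-\tau)Lu(\tau)\big]\,d\tau .
\tag{3}
$$

In particular, $\|u(t)\|_{H^s}\le\|u\|_{Y_T}$. Call $u$ *band-limited* if its spatial Fourier transform is supported in a fixed bounded set. Such functions are dense in $Y_T$, by dominated convergence.

We use the local smoothing and maximal function estimates for the Airy group, in which $t$ ranges over all of $\mathbb R$ (see [10] and [11, Section 3]):

$$
\|\partial_xU(t)f\|_{L^\infty_xL^2_t}\lesssim\|f\|_{L^2},
\qquad
\|U(t)f\|_{L^4_xL^\infty_t}\lesssim\||D|^{1/4}f\|_{L^2}.
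\tag{4}
$$

The first also holds with $|D|$ in place of $\partial_x$, since the Hilbert transform is unitary on $L^2$.

## 3. Two estimates

**Lemma 2.** *For all $T>0$ and $u_1,u_2,u_3\in Y_T$,*

$$
\|u_1u_2\,\partial_xu_3\|_{L^2_TH^s}\lesssim\|u_1\|_{Y_T}\|u_2\|_{Y_T}\|u_3\|_{Y_T}.
$$

*Proof.* By (3), (4) and Minkowski's inequality, $\|u\|_{Y_T}$ controls $\|u_x\|_{L^\infty_xL^2_T}$ and $\|u\|_{L^4_xL^\infty_T}$. So the product is a well-defined function in $L^2_{x,t}$ that depends continuously on its factors. By density we may assume that the factors are band-limited. By (3) and Minkowski's inequality again, it suffices to treat free waves $u_j=U(t)f_j$, with $t\in\mathbb R$.

Let $v_j=U(t)g_j$, where $\hat g_j=|\hat f_j|$. Put $A=\langle D\rangle^s|D|$ and

$$
G=(Av_1)v_2v_3+v_1(Av_2)v_3+v_1v_2(Av_3).
$$

In each term, place the factor $Av_j$ in $L^\infty_xL^2_t$ and the other two in $L^4_xL^\infty_t$. Then (4) gives $\|G\|_{L^2(\mathbb R^2)}\lesssim\prod_j\|f_j\|_{H^s}$.

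Up to a common constant, the space-time Fourier transforms of $\langle D\rangle^s(u_1u_2\partial_xu_3)$ and of $G$ are the push-forwards, under $(\xi_1,\xi_2,\xi_3)\mapsto(\sum\xi_j,\sum\xi_j^3)$, of the finite measures with densities

$$
i\xi_3\langle\xi_1+\xi_2+\xi_3\rangle^s\prod_j\hat f_j(\xi_j)
\qquad\text{and}\qquad
\Big(\sum_j|\xi_j|\langle\xi_j\rangle^s\Big)\prod_j|\hat f_j(\xi_j)|.
$$

The modulus of the first density is at most $3^s$ times the second. The same domination holds for the push-forwards, and Plancherel's theorem finishes the proof. ∎

By trilinearity and the Cauchy–Schwarz inequality in $t$, there is therefore a constant $C_0\ge1$ such that

$$
\|F(u)-F(v)\|_{L^1_TH^s}\le C_0T^{1/2}\big(\|u\|_{Y_T}+\|v\|_{Y_T}\big)^2\|u-v\|_{Y_T}.
\tag{5}
$$

For $\sigma\in\{0,s\}$ and any $u\in Y_T$, not necessarily a solution, define

$$
J_\sigma(u)=2\operatorname{Re}\int_0^T\langle F(u),u\rangle_{H^\sigma}\,dt.
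$$

Estimate (5) bounds this by a multiple of $T^{1/2}\|u\|_{Y_T}^4$. The next lemma removes the factor $T^{1/2}$.

**Lemma 3.** *There is a constant $C_1>0$ such that, for all $T>0$ and $u\in Y_T$,*

$$
J_0(u)=0,\qquad |J_s(u)|\le C_1\|u\|_{Y_T}^4.
$$

*Proof.* By (5), $J_\sigma$ is continuous on $Y_T$, so we may assume that $u$ is band-limited.

*Symmetrization.* Let $\Gamma=\{\xi_1+\xi_3=\xi_2+\xi_4\}\subset\mathbb R^4$, with measure $d\xi_1d\xi_2d\xi_3$. On $\Gamma$ write

$$
\{\xi_1,\xi_3\}=\{p\pm q\},\qquad\{\xi_2,\xi_4\}=\{p\pm r\},\qquad q,r\ge0.
$$

Set $\mu(\xi)=\langle\xi\rangle^{2\sigma}$ and

$$
\Pi=\hat u(\xi_1)\overline{\hat u(\xi_2)}\hat u(\xi_3)\overline{\hat u(\xi_4)},
\qquad
[f]=f(\xi_1)-f(\xi_2)+f(\xi_3)-f(\xi_4).
$$

By Plancherel's theorem,

$$
\langle F(u),u\rangle_{H^\sigma}=\frac i{2\pi}\int_\Gamma(\alpha\xi_1-\beta\xi_2)\,\mu(\xi_4)\,\Pi .
$$

The symmetry $\xi_1\leftrightarrow\xi_3$ lets us replace $\alpha\xi_1$ by $\alpha p$. Since $\xi_2=2p-\xi_4$, the symbol becomes $((\alpha-2\beta)p+\beta\xi_4)\mu(\xi_4)$. Now average over $\xi_2\leftrightarrow\xi_4$, and note that the exchange $(\xi_1,\xi_3)\leftrightarrow(\xi_2,\xi_4)$ conjugates $\Pi$. This gives

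$$
2\operatorname{Re}\langle F(u),u\rangle_{H^\sigma}=\frac1{4\pi i}\int_\Gamma m\,\Pi,
\qquad m=(\alpha-2\beta)\,p\,[\mu]+\beta\,[\xi\mu].
\tag{6}
$$

If $\sigma=0$, then $m=0$, because $[1]=[\xi]=0$. Hence $J_0(u)=0$. From now on, $\sigma=s$.

*The symbol.* For smooth $f$, the fundamental theorem of calculus gives

$$
[f]=\int_r^q\!\int_{-y}^{y}f''(p+z)\,dz\,dy.
\tag{7}
$$

In particular, the resonance function is $\Omega:=[\xi^3]=6p(q^2-r^2)$. Put $R=\max_j|\xi_j|=|p|+\max(q,r)$, so that both $z$ and $p+z$ lie in $[-R,R]$ in (7). Taking $f=\mu$, we get

$$
\big|p\,[\mu]\big|\le\tfrac16|\Omega|\sup_{[-R,R]}|\mu''|.
$$

For $f=\xi\mu$, the function $f''$ is odd, so the integrand in (7) may be replaced by $f''(p+z)-f''(z)$. The mean value theorem gives

$$
\big|[\xi\mu]\big|\le\tfrac16|\Omega|\sup_{[-R,R]}|(\xi\mu)'''|.
$$

Both $\mu''$ and $(\xi\mu)'''$ are $O(\langle\xi\rangle^{2s-2})$. As $s\ge1/4$, both suprema are therefore $O(\langle R\rangle^{2(s-1/4)})$. On $\Gamma$ the second largest $|\xi_j|$ is at least $R/3$, so $\langle R\rangle^2\lesssim\prod_j\langle\xi_j\rangle$. Thus

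$$
|m|\lesssim|\Omega|\prod_{j=1}^4\langle\xi_j\rangle^{s-1/4}.
\tag{8}
$$

*Integration by parts in time.* Since $\Omega\ne0$ almost everywhere, we may define

$$
B(f_1,f_2,f_3,f_4)=\int_\Gamma\frac m\Omega\,\hat f_1(\xi_1)\overline{\hat f_2(\xi_2)}\hat f_3(\xi_3)\overline{\hat f_4(\xi_4)}.
$$

Let $\hat g_j=\langle\xi\rangle^{s-1/4}|\hat f_j|$. By (8), Plancherel's theorem, Hölder's inequality and the embedding $H^{1/4}\subset L^4$,

$$
|B(f_1,f_2,f_3,f_4)|\lesssim\int_{\mathbb R} g_1\bar g_2g_3\bar g_4\,dx\le\prod_j\|g_j\|_{L^4}\lesssim\prod_j\|f_j\|_{H^s}.
\tag{9}
$$

Since $\partial_t\hat u=i\xi^3\hat u+\widehat{Lu}$, we have

$$
\frac d{dt}B(u,u,u,u)=i\int_\Gamma m\,\Pi+B(Lu,u,u,u)+\dots+B(u,u,u,Lu).
$$

Integrating over $[0,T]$ and using (6) and (9), we conclude that

$$
|J_s(u)|\lesssim\|u\|_{L^\infty_TH^s}^4+\|u\|_{L^\infty_TH^s}^3\|Lu\|_{L^1_TH^s}\lesssim\|u\|_{Y_T}^4.\qquad∎
$$

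## 4. Proof of Theorem 1 when $\gamma=0$

**Step 1: local solutions.** Let $\rho>0$ and $\|\varphi\|_{H^s}\le\rho$. Put

$$
T=(32C_0)^{-2}\rho^{-4},\qquad
\Phi u=U(t)\varphi-\int_0^tU(t-\tau)F(u(\tau))\,d\tau .
$$

By (5), $\Phi$ is $\frac12$-Lipschitz on the ball $\{\|u\|_{Y_T}\le2\rho\}$. Since $\|\Phi 0\|_{Y_T}\le\rho$, it maps this ball to itself. Its fixed point solves (2), and is a $2$-Lipschitz function of $\varphi$ with values in $Y_T$.

Applying (5) on successive short intervals shows that two solutions in any $Y_{T'}$ with the same data coincide. Solutions on adjacent intervals can be concatenated. So there is a unique maximal solution, defined on an interval $[0,T^*(\varphi))$.

For a solution $u\in Y_{T'}$, the function $U(-t)u(t)$ is absolutely continuous in $H^s$, with derivative $-U(-t)F(u)$. Hence

$$
\|u(T')\|_{H^\sigma}^2=\|u(0)\|_{H^\sigma}^2-J_\sigma(u),\qquad\sigma\in\{0,s\},
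\tag{10}
$$

where $J_\sigma$ is taken over $[0,T']$. By Lemma 3, the $L^2$ norm is conserved.

**Step 2: the lifespan in terms of the $H^s$ norm.** The zero solution is global, so let $\varphi\ne0$, and take $\rho^2=2\|\varphi\|_{H^s}^2$. Repeat Step 1 with this fixed $\rho$ for as long as the $H^s$ norm at the start of the step is at most $\rho$.

By (10) and Lemma 3, each step increases $\|u\|_{H^s}^2$ by at most $16C_1\rho^4$. So after $n\ge0$ steps we can take another, provided that $16C_1n\rho^4\le\rho^2/2$. This allows at least $(32C_1\rho^2)^{-1}$ steps, each of length $(32C_0)^{-2}\rho^{-4}$. Therefore

$$
T^*(\varphi)\gtrsim\|\varphi\|_{H^s}^{-6}.
\tag{11}
$$

**Step 3: scaling.** Equation (2) is invariant under $u\mapsto\lambda^{-1}u(x/\lambda,t/\lambda^3)$ for $\lambda>0$. The rescaled datum $\varphi_\lambda(x)=\lambda^{-1}\varphi(x/\lambda)$ has Fourier transform $\hat\varphi(\lambda\xi)$. Applying (11) to it gives

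$$
T^*(\varphi)=\lambda^{-3}\,T^*(\varphi_\lambda)\gtrsim\big(\lambda\|\varphi_\lambda\|_{H^s}^2\big)^{-3}
=\Big(\int\langle\xi/\lambda\rangle^{2s}|\hat\varphi(\xi)|^2\,d\xi\Big)^{-3}.
$$

Let $\lambda\to\infty$. By dominated convergence,

$$
T^*(\varphi)\gtrsim\|\varphi\|_{L^2}^{-6}.
\tag{12}
$$

**Step 4: conclusion.** Suppose that $T^*(\varphi)<\infty$. By (12) and conservation of the $L^2$ norm, every $0\le t<T^*(\varphi)$ satisfies

$$
T^*(\varphi)-t=T^*(u(t))\gtrsim\|\varphi\|_{L^2}^{-6}.
$$

This is false for $t$ close to $T^*(\varphi)$. So the solution is global.

Finally, fix $T_0>0$ and let $\rho=1+\sup_{[0,T_0]}\|u(t)\|_{H^s}$. Cover $[0,T_0]$ by the least possible number $n$ of consecutive intervals of the length in Step 1. By induction, all data within distance $2^{-n}$ of $\varphi$ give solutions of norm at most $\rho$ at the start of each interval. On this neighbourhood of $\varphi$, the solution map into $C([0,T_0];H^s)$ is $2^n$-Lipschitz. ∎

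This completes the proof of Theorem A, together with its endpoint.

## 5. General coefficients

Now let $\gamma$ be arbitrary in (2). The scaling in Step 3 replaces $\gamma$ by $\gamma/\lambda$, so we may assume that $|\gamma|\le1$. We claim that (5) and Lemma 3 remain true, with constants independent of $\gamma$ and $T$, whenever

$$
|\gamma|\,T^{1/2}\le1.
\tag{13}
$$

Only the term $i\gamma|u|^2u$ needs to be considered.

Splitting frequencies at $|\xi|=1$ gives $\|g\|_{H^s}\lesssim\|g\|_{L^1}+\|g_x\|_{H^s}$. By the embedding $H^s\subset L^3$ and Lemma 2,

$$
|\gamma|\,\|u_1u_2u_3\|_{L^1_TH^s}\lesssim|\gamma|\,(T+T^{1/2})\prod_j\|u_j\|_{Y_T}\le2T^{1/2}\prod_j\|u_j\|_{Y_T}.
$$

This gives (5).

Next, $\operatorname{Re}\langle i\gamma|u|^2u,u\rangle_{L^2}=0$, so $J_0$ still vanishes. For the same reason, in the contribution of this term to $J_s$ we may replace the weight $\langle\xi\rangle^{2s}$ by $\langle\xi\rangle^{2s}-1$, which is $O(|\xi|\langle\xi\rangle^{2s})$. By Lemma 2, that contribution is bounded by a constant times

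$$
|\gamma|\int_0^T\|\partial_x(|u|^2u)\|_{H^s}\|u\|_{H^s}\,dt\lesssim|\gamma|\,T^{1/2}\|u\|_{Y_T}^4\le\|u\|_{Y_T}^4 .
$$

This proves the claim.

The time step in Step 1 satisfies (13) whenever $\rho^2\ge|\gamma|$, so Step 1 holds for all such $\rho$. Step 2, with $\rho^2=2\|\varphi\|_{H^s}^2+|\gamma|$, gives

$$
T^*(\varphi)\gtrsim\big(\|\varphi\|_{H^s}^2+|\gamma|\big)^{-3}.
$$

Apply this to the datum $\varphi_\lambda$ and the coefficient $\gamma/\lambda$, with $\lambda\ge1$. As in Step 3,

$$
T^*(\varphi)\gtrsim\big(\lambda\|\varphi_\lambda\|_{H^s}^2+|\gamma|\big)^{-3}\longrightarrow\big(\|\varphi\|_{L^2}^2+|\gamma|\big)^{-3}\qquad(\lambda\to\infty).
$$

The limit is conserved, so Step 4 applies as before. Theorem 1 is proved. ∎

**Remark.** The flow does not depend on our choice of solution class. Applying Theorem 1 for every $s$ shows that $H^\infty$ data give solutions in $C(\mathbb R;H^\infty)$. Conversely, every solution in $C([0,T];H^\infty)$ belongs to our uniqueness class. So our flow is the unique continuous extension to $H^s$ of the flow of smooth solutions. In particular, it agrees with the flows constructed in [2, 14, 16].
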